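\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Time-periodic nonlinear waves]{Forced vibrations and periodic incoming waves for the defocusing nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real-valued time-periodic solutions of the undamped equation $\partial_t^2u-\Delta u+|u|^{p-1}u=f$ in $\R\times\R^N$, $N\ge3$. For every $p>1$, every period and every mildly decaying periodic force of arbitrary size, we find a periodic solution which satisfies the Sommerfeld condition. We also show that a nonzero periodic incoming radiation field in $L^2$ can be prescribed if and only if $p>\frac{N+1}{N-1}$. For $f=0$, this yields weakly localized breathers of arbitrarily large power for a wave equation with constant coefficients. The solutions are limits of fixed points of impedance problems in large balls. The required a priori bounds come from a radial monotonicity identity and, in dimension three, from compensated integrability.
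\end{abstract}
\maketitle

\section{Introduction}

The simplest model for a lossless nonlinear medium which fills the whole space and is driven by a localized source is the defocusing wave equation
\begin{equation}\label{nlw}
\Box u+|u|^{p-1}u=f(t,x),\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $\Box=\partial_t^2-\Delta$, $p>1$, and all functions are real-valued. If $f$ is $T$-periodic in time, one asks for a response with the same period. As there is no damping, the work done by the source can only be balanced by radiation. Writing
$$
r=|x|,\qquad \omega=\frac{x}{|x|},\qquad \nu=\frac{N-1}{2},
$$
the relevant responses are therefore those which look like an outgoing spherical wave $r^{-\nu}\Psi_+(t-r,\omega)$ at infinity. More generally, one may in addition irradiate the medium with a periodic incoming wave $r^{-\nu}\Psi(t+r,\omega)$. To leading order, $\partial_t+\partial_r$ annihilates the outgoing wave and maps the incoming one to $r^{-\nu}h(t+r,\omega)$, where $h=2\partial_t\Psi$. We thus impose the radiation condition
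\begin{equation}\label{rad}
\lim_{R\to\infty}\frac1R\int_0^T\!\!\int_{B_R}\Bigl|\nabla u+\bigl(u_t-r^{-\nu}h(t+r,\omega)\bigr)\,\omega\Bigr|^2\,dx\,dt=0
\end{equation}
and call $h$ the \emph{incoming field} of $u$. For $h=0$, this is the averaged Sommerfeld condition, imposed on all temporal harmonics at once.

In bounded domains, periodic solutions of undamped nonlinear wave equations have been studied intensively since the work of Rabinowitz \cite{Ra}, and the results depend on arithmetic relations between the period and the domain, see \cite{Br1,Maw}. Damping removes this difficulty. For recent results on damped nonlinear equations with small periodic forces we refer to Celik and Kyed \cite{CK}, who include the whole space, and to Laurent and Rivas \cite{LR}.

Much less is known about undamped equations in $\R^N$, $N\ge2$. For $f=0$, Scheider \cite{Sch} found radial periodic solutions of the cubic Klein--Gordon equation in $\R^3$ which bifurcate from a stationary state. They decay like $1/|x|$ and are called \emph{weakly localized breathers}. Mandel and Scheider \cite{MS} obtained large breathers of $\Box u=Q(x)|u|^{p-1}u$ by a dual variational method. They assume that $p<\frac{N+3}{N-1}$, that $Q$ has one sign and lies in a Lebesgue space with finite exponent, and they remove the zero harmonic by a symmetry in time. They single out constant coefficients as an important case which their method does not reach, and suggest a fixed point approach for small solutions \cite[Section 2.5]{MS}.

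The incoming wave has been prescribed in the related problem for complex monochromatic waves, which reduces to a single nonlinear Helmholtz equation. Guti\'errez \cite{Gu} and Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} treat small incoming waves. Chen, Ev\'equoz and Weth \cite{CEW} treat large ones for certain nonlinearities which decay in $x$. No such reduction is available for real solutions of \eqref{nlw}, since the nonlinearity couples infinitely many harmonics, including the zeroth.

The aim of this paper is to solve \eqref{nlw}, \eqref{rad} without any smallness, symmetry or nonresonance assumption, and without an upper bound on $p$. To our knowledge, no existence result for large $f$ or large $h$ was available before.

We need some notation. We equip $\T=\R/T\mathbb Z$ with its normalized measure and denote the mean value in time by a bar. We put
$$
Q_R=\T\times B_R,\qquad \Gamma_R=\T\times\partial B_R,\qquad \Sigma=\T\times S^{N-1}.
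$$
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sigma)$, and $L^2_0(\Sigma)$ is the subspace defined by $\ov h=0$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, we let $L^2_\alpha$ be the space with norm $\|f\|_{L^2_\alpha}=\|\langle x\rangle^\alpha f\|_{L^2(\T\times\R^N)}$. A \emph{solution of finite power} is a function $u\in (H^1_\loc\cap L^{p+1}_\loc)(\T\times\R^N)$ which solves \eqref{nlw} in the sense of distributions and satisfies
$$
\sup_{R\ge1}\frac1R\int_{Q_R}\bigl(u_t^2+|\nabla u|^2\bigr)<\infty .
$$

Our first result says that a periodic outgoing response always exists.

\begin{theorem}\label{thm1}
Let $N\ge3$, $p>1$, $T>0$, $\alpha>\frac12$ and $f\in L^2_\alpha$. Then \eqref{nlw} has a $T$-periodic solution $u$ of finite power which satisfies \eqref{rad} with $h=0$. Moreover,
\begin{equation}\label{energyclass}
u\in L^\infty\bigl(\T;(H^1_\loc\cap L^{p+1}_\loc)(\R^N)\bigr),\qquad u_t\in L^\infty\bigl(\T;L^2_\loc(\R^N)\bigr),
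\end{equation}
and, with a constant $C=C(N,p,\alpha)$ which does not depend on $T$,
\begin{equation}\label{mainest}
\sup_{R>0}\frac1R\int_{Q_R}\bigl(u_t^2+|\nabla u|^2\bigr)+\int_{\T\times\R^N}\frac{|u|^{p+1}}{|x|}\le C\bigl(\|f\|_{L^2_\alpha}^2+\|h\|^2\bigr).
\end{equation}
\end{theorem}

For nonzero incoming fields there is a threshold, and it does not depend on the data.

\begin{theorem}\label{thm2}
Let $N\ge3$, $p>1$, $T>0$, $\alpha>\frac12$, $f\in L^2_\alpha$ and $h\in L^2_0(\Sigma)\setminus\{0\}$. Then \eqref{nlw}, \eqref{rad} has a $T$-periodic solution of finite power if and only if
\begin{equation}\label{short}
p>\frac{N+1}{N-1}.
\end{equation}
In this case there is a solution which also satisfies \eqref{energyclass} and \eqref{mainest}.
\end{theorem}

The incoming field is determined by $u$. Hence every period and every rotational symmetry of $u$ is shared by $h$. For $f=0$, Theorem~\ref{thm2} thus gives nonradial solutions of any minimal period and of arbitrarily large power. For radial incoming fields we also obtain pointwise decay, and so we get breathers in the integrability class of \cite{MS} for the constant coefficient $Q\equiv-1$.

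\begin{corollary}\label{cor}
Let $N\ge3$, $T>0$, $f=0$, and assume \eqref{short}. If $h\in L^2_0(\Sigma)\setminus\{0\}$ does not depend on $\omega$, then \eqref{nlw}, \eqref{rad} has a radial, nonstationary, $T$-periodic solution of finite power with
$$
|u(t,x)|\le C|x|^{-\frac{N-1}2}\qquad\text{for a.e. }(t,x)\text{ with }|x|\ge1 .
$$
In particular, $u\in L^{p+1}(\T\times\R^N)$.
\end{corollary}

\begin{remark}
(i) If $p\le\frac N{N-2}$, which includes the cubic equation in $\R^3$, then \eqref{energyclass} gives $|u|^{p-1}u\in L^\infty(\T;L^2_\loc)$. By linear theory, $u$ then belongs to $C(\T;H^1_\loc)\cap C^1(\T;L^2_\loc)$. For general $p$, and in particular for energy-supercritical $p$, we only assert that $u$ is a weak solution in the class \eqref{energyclass}.

(ii) We make no claim about uniqueness. The focusing sign and the dimension $N=2$ are not covered.
\end{remark}

We now describe the method and its sources. We truncate the nonlinearity as in Strauss \cite{St} and solve an impedance problem in a large ball by Schaefer's theorem. This theorem was combined with a priori bounds resting on the radiation condition in \cite{CEW}, in the Helmholtz setting. Our basic bound comes from the multiplier of Morawetz \cite{Mo}, written in terms of null derivatives of $r^\nu u$ as in \cite{DR,Ya}. See \cite{PV} for its use in linear Helmholtz problems. This bound suffices for Theorem~\ref{thm1}.

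The main difficulty in Theorem~\ref{thm2} is that the incoming field could be lost as the ball grows. To exclude this, we need the tails of $\int|x|^{-\nu}|u|^p$ to be uniformly small. There are two obstacles. The zero harmonic $\ov u$ is not controlled by the energy flux, and we handle it with Kato's inequality \cite{Ka}. Moreover, for $N=3$ the Morawetz bound is borderline, since it permits a narrow beam whose amplitude decays only logarithmically. We gain a power of $|x|$ by applying the compensated integrability inequality of Serre \cite{Se} to a smoothed, time-averaged stress tensor. Weak convergence of the incoming part is then upgraded to strong convergence by a norm inequality, in the spirit of Nakanishi's construction of asymptotically free solutions \cite{Na}. The necessity of \eqref{short} is proved by testing against a free wave, following an idea of Glassey \cite{Gl}.

Section~\ref{sec:lin} contains the linear theory in a ball, and Section~\ref{sec:non} the nonexistence result. In Section~\ref{sec:apriori} we derive the a priori bounds, from which the main results are deduced in Section~\ref{sec:proofs}. The estimate needed in dimension three is proved in the appendix.

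\section{Estimates for the wave operator in a ball}\label{sec:lin}

From now on, $N\ge3$ and $\alpha>\frac12$. Given a function $u$, we always write
$$
z=\ov u,\qquad w=u-z,\qquad \psi=r^\nu u,
$$
and we regard $\psi$ as a function of $r$ with values in $L^2(\Sigma)$. For a function $\phi$ on $\Sigma$ we put $\phi^r(t,\omega)=\phi(t+r,\omega)$. We shall use two elementary facts. The first is
\begin{equation}\label{poinc}
\|w(\cdot,x)\|_{L^\infty(\T)}^2\le T^2\,\ov{u_t^2}(x).
\end{equation}
For the second, let $g$ be a function with $g(0)=0$ and $sg(s)\ge0$. If $|w|<|z|$, then $u$ has the sign of $z$, and otherwise $|u|\le2|w|$. Hence
\begin{equation}\label{sign}
|g(u)|\le\sgn(z)\,g(u)+2|g(u)|\,1_{\{|u|\le2|w|\}} .
\end{equation}

In polar coordinates we have
\begin{equation}\label{polar}
r^\nu\Box u=\psi_{tt}-\psi_{rr}+r^{-2}(c_N-\Delta_\omega)\psi,\qquad c_N=\nu(\nu-1)\ge0 .
\end{equation}
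For $\phi\in C^\infty(\Sigma)$, the function $m_\phi(r)=(\psi_r+\psi_t,\phi^r)$ therefore satisfies
\begin{equation}\label{mphi}
m_\phi'(r)=r^{-2}\bigl(\psi,(c_N-\Delta_\omega)\phi^r\bigr)-\bigl(r^\nu\Box u,\phi^r\bigr).
\end{equation}
This holds in the sense of distributions whenever $u\in H^1_\loc$ and $\Box u\in L^2_\loc$. Next we set
$$
a_\pm(r)=\|\psi_r\pm\psi_t\|^2,\qquad V_0(r)=r^{-2}\bigl(\|\nabla_\omega\psi\|^2+c_N\|\psi\|^2\bigr).
$$
Let $u\in C^\infty(\ov{Q_L})$. Multiplying \eqref{polar} by $2(\psi_r\pm\psi_t)$ and integrating over $\Sigma$ gives $-a_\pm'+V_0'+\frac2rV_0=2(r^\nu\Box u,\psi_r\pm\psi_t)$. Thus
\begin{equation}\label{linid}
a_\pm(r)=b+V_0(r)+\int_0^r\Bigl[\frac{2V_0}{\varrho}-2\bigl(\varrho^\nu\Box u,\psi_r\pm\psi_t\bigr)\Bigr]d\varrho ,
\end{equation}
where $b=\|u(\cdot,0)\|^2$ if $N=3$ and $b=0$ if $N\ge4$. The following lemma will be applied both to \eqref{linid} and to its nonlinear version.

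\begin{lemma}\label{lem:mono}
Let $L\ge1$, $f\in L^2_\alpha$, $h\in L^2(\Sigma)$ and $M=\|f\|^2_{L^2_\alpha}+\|h\|^2$. Let $u\in H^1(Q_L)$ have first derivatives with boundary values in $L^2(\Gamma_L)$, and let $a_+(L)=\|h\|^2$. Suppose that there are constants $b\ge0$, $c>0$ and functions $V\ge V_0$, $D\in L^1(0,L)$ with $D\ge cV/r$ such that
\begin{equation}\label{genid}
a_\pm(r)=b+V(r)+\int_0^r\bigl[D-2(\varrho^\nu f,\psi_r\pm\psi_t)\bigr]d\varrho
\end{equation}
for $r=L$ and for a.e. $r\in(0,L)$. Then, for these $r$ and with $C=C(N,\alpha,c)$,
\begin{align}
&b+V(L)+\int_0^L\frac{V}{\varrho}\,d\varrho\le CM,\label{est1}\\
&\|\psi(r)\|^2\le CMr^2,\qquad a_\pm(r)+\int_{\Gamma_r}\bigl(u_t^2+|\nabla u|^2\bigr)\le C\bigl(M+V(r)\bigr),\label{est2}\\
&a_+(r)\le\|h\|^2+V(r)+CMr^{\frac12-\alpha}\qquad\text{if }r\ge1 .\label{est3}
\end{align}
\end{lemma}

\begin{proof}
By Hardy's inequality, $Y=\int_0^L\langle r\rangle^{-2\alpha}(a_++a_-)\,dr$ is finite and $\psi(0)=0$. The integral in \eqref{genid} which contains $f$ is bounded by $2\sqrt{MY}$. Taking $r=L$ and the plus sign, we get
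$$
b+V(L)+\int_0^LD\le M+2\sqrt{MY},
$$
and hence $a_\pm\le V+M+4\sqrt{MY}$. The weight $\langle r\rangle^{-2\alpha}$ is integrable and at most $1/r$. It follows that $Y\le C(M+\sqrt{MY})$, so $Y\le CM$. This proves \eqref{est1} and $a_\pm\le V+CM$. Consequently,
$$
\|\psi(r)\|^2\le r\int_0^r\|\psi_r\|^2\le Cr\int_0^r(M+V)\le CMr^2 ,
$$
and \eqref{est2} follows since $r^\nu u_r=\psi_r-\nu\psi/r$. Finally, subtracting \eqref{genid} at $L$ from \eqref{genid} at $r$ gives
$$
a_+(r)\le\|h\|^2+V(r)+2\sqrt M\Bigl(\int_r^L\varrho^{-2\alpha}(V+CM)\,d\varrho\Bigr)^{1/2},
$$
and \eqref{est3} follows from \eqref{est1}.
\end{proof}

We now consider the impedance problem
\begin{equation}\label{imp}
\Box u=f\quad\text{in }Q_L,\qquad \psi_r+\psi_t=h^L\quad\text{at }r=L .
\end{equation}
We call $u\in H^1(Q_L)$ a \emph{strong solution} if it is the $H^1$-limit of functions in $C^\infty(\ov{Q_L})$ which solve \eqref{imp} with data converging to $(f,h)$ in $L^2(Q_L)\times L^2(\Sigma)$.

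\begin{lemma}\label{lem:lin}
For $L\ge1$ and $(f,h)\in L^2(Q_L)\times L^2(\Sigma)$, problem \eqref{imp} has a unique strong solution $u=\cS_L(f,h)$, and $\cS_L$ is a bounded linear map into $H^1(Q_L)$. The approximating functions can be chosen to converge in $L^2(\Gamma_r)$, together with their first derivatives, for $r=L$ and for a.e. $r\in(0,L)$. For these radii, \eqref{linid} holds with some $b\ge0$, and $V_0/r\in L^1(0,L)$.
\end{lemma}

\begin{proof}
For smooth $u$, Lemma~\ref{lem:mono} applies with $V=V_0$ and $D=2V_0/r$. Hence the norm of $u$ in $H^1(Q_L)$, the norms of $u$ and its first derivatives in $L^2(\Gamma_L)$, and the seminorms $b^{1/2}$ and $(\int_0^LV_0/r)^{1/2}$ are bounded by $C_L(\|f\|_{L^2(Q_L)}+\|h\|)$.

Suppose that the data are trigonometric polynomials in $t$ with smooth coefficients. Then \eqref{imp} splits into finitely many problems for $-\Delta-k^2$, $k\in\frac{2\pi}T\mathbb Z$, with the boundary operator $\partial_r+\frac\nu L+ik$. These are Fredholm of index zero, and they are injective by elliptic regularity and the estimate above. So a smooth solution exists. Such data are dense, and all assertions follow by applying the estimate to differences and passing to a subsequence.
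\end{proof}

We call the radii in Lemma~\ref{lem:lin} \emph{regular}. An identity obtained by integrating by parts in $Q_r$, whose terms are quadratic in $u$ and its first derivatives or linear in $\Box u$, extends from smooth functions to strong solutions if $r$ is regular. Likewise, \eqref{mphi} holds up to $r=L$, with $m_\phi(L)=(h,\phi)$.

\section{Nonexistence of incoming waves for long-range nonlinearities}\label{sec:non}

In this section we show that \eqref{short} is necessary in Theorem~\ref{thm2}.

\begin{proposition}\label{prop:non}
Let $1<p\le\frac{N+1}{N-1}$, $f\in L^2_\alpha$ and $h\in L^2_0(\Sigma)$. If \eqref{nlw}, \eqref{rad} has a $T$-periodic solution of finite power, then $h=0$.
\end{proposition}

\begin{proof}
We have $p\le2$ and $\gamma:=\nu(p-1)\le1$. Put $g(s)=|s|^{p-1}s$. By Sobolev's embedding in dimension $N+1$, we have $g(u)\in L^2_\loc$. For large $R$ we write $[v]_R^p=\frac1R\int_R^{3R}\int_\Sigma|v|^p$.

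\emph{Step 1: $[\psi]_R$ is bounded.} We use a cutoff argument as in \cite{Br2}. Let $\zeta=\chi_0(x/R)^{2p'}$, where $\chi_0\in C_c^\infty(B_4)$, $0\le\chi_0\le1$ and $\chi_0=1$ on $B_3$. Then $|\Delta\zeta|\le CR^{-2}\zeta^{1/p}$. Since $\Delta z=\ov{g(u)}-\ov f$, Kato's inequality $\Delta|z|\ge\sgn(z)\Delta z$ and \eqref{sign} give
$$
\int\zeta|u|^p\le2^{p+1}\int\zeta|w|^p+\int\zeta|f|+CR^{-2}\int\zeta^{1/p}|u| .
$$
By \eqref{poinc} we have $\int_{Q_{4R}}w^2\le CR$, so the first term on the right is $O(R^{N-\nu p})$ by H\"older's inequality. The second is $O(R^\nu)$. The third is at most $\frac12\int\zeta|u|^p+CR^{N-2p'}$. Since $\gamma\le1$, both $\nu$ and $N-2p'$ are at most $N-\nu p$. Thus $\int_{Q_{3R}}|u|^p\le CR^{N-\nu p}$, which gives $[\psi]_R\le C$.

\emph{Step 2: testing against an incoming wave.} Let $\Psi\in L^2_0(\Sigma)$ satisfy $2\Psi_t=h$, and put $\xi=\psi-\Psi^r$. Then $[\xi]_R\le C$ and $\xi_r+\xi_t=r^\nu(u_r+u_t)-h^r+\nu\psi/r$. By \eqref{rad} and Step 1,
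\begin{equation}\label{xi}
[\xi_r+\xi_t]_R\to0\qquad\text{as }R\to\infty .
\end{equation}
Fix $\phi\in C^\infty(\Sigma)$ with $\ov\phi=0$, and fix $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$ and $\int\chi=1$. By \eqref{xi}, the mean of $|m_\phi-(h,\phi)|$ over $(R,2R)$ tends to zero. We multiply \eqref{mphi} by $R^{-1}r^\gamma\chi(r/R)$ and integrate in $r$. After an integration by parts, the left-hand side is $o(R^{\gamma-1})$. The term containing $c_N-\Delta_\omega$ is $O(R^{-1})$, and the term containing $f$ is $O(R^{\frac12-\alpha})$. Since $r^{\nu+\gamma}g(u)=g(\psi)$, we conclude that
\begin{equation}\label{IR}
I_R:=\frac1R\int\chi\Bigl(\frac rR\Bigr)\bigl(g(\Psi^r+\xi),\phi^r\bigr)\,dr\to0 .
\end{equation}

\emph{Step 3: averaging along outgoing rays.} In $I_R$ we substitute $(t+\tau,r+\tau)$ for $(t,r)$, where $0\le\tau\le T/2$. This turns $t+r$ into $t+r+2\tau$. We have
$$
|g(s)-g(s')|\le p(|s|+|s'|)^{p-1}|s-s'| .
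$$
By \eqref{xi} and H\"older's inequality, we may therefore replace $\xi(t+\tau,r+\tau,\omega)$ by $\xi(t,r,\omega)$, and $\chi(\frac{r+\tau}R)$ by $\chi(\frac rR)$, with an error which is $o(1)$ uniformly in $\tau$. Averaging over $\tau$, we get $J_R(\phi)\to0$, where
$$
J_R(\phi)=\frac1R\int\chi\Bigl(\frac rR\Bigr)\int_\Sigma H_\phi\bigl(\xi(t,r,\omega),\omega\bigr)\,dr,
\qquad H_\phi(y,\omega)=\int_\T g\bigl(\Psi(t',\omega)+y\bigr)\phi(t',\omega)\,dt' .
$$
As $\ov\phi=0$, we may subtract $g(y)$ in the last integral. H\"older's inequality then gives $|J_R(\phi)|\le C\|\Psi\phi\|_{L^p(\Sigma)}$ with $C$ independent of $R$ and $\phi$. By approximation and dominated convergence, $J_R(\phi)\to0$ for every $\phi\in L^\infty(\Sigma)$ with $\ov\phi=0$.

We choose $\phi=\arctan\Psi-\ov{\arctan\Psi}$ and write $\Psi_i=\Psi(t_i,\omega)$. Since $g$ is increasing and $|g(s)-g(s')|\ge2^{1-p}|s-s'|^p$, we have for every $y\in\R$
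\begin{align*}
H_\phi(y,\omega)&=\frac12\int_{\T^2}\bigl(g(\Psi_1+y)-g(\Psi_2+y)\bigr)\bigl(\arctan\Psi_1-\arctan\Psi_2\bigr)\,dt_1dt_2\\
&\ge2^{-p}\int_{\T^2}|\Psi_1-\Psi_2|^p\,|\arctan\Psi_1-\arctan\Psi_2|\,dt_1dt_2 .
\end{align*}
The last expression does not depend on $y$, so it must vanish for a.e. $\omega$. Hence $\Psi$ does not depend on $t$, and $h=0$.
\end{proof}

\section{A priori bounds for the truncated problem}\label{sec:apriori}

Throughout this section, $f\in L^2_\alpha$, $h\in L^2_0(\Sigma)$ and $M=\|f\|_{L^2_\alpha}^2+\|h\|^2$. We fix $q=q(N,p)$ with $1<q<\min\{p,\frac{N+1}{N-1}\}$. For $L\ge1$ we define
$$
g(s)=g_L(s)=\begin{cases}|s|^{p-1}s,&|s|\le L,\\ L^{p-q}|s|^{q-1}s,&|s|>L,\end{cases}\qquad G(s)=G_L(s)=\int_0^sg .
$$
On $(0,\infty)$, the quotient $g(s)/s^q$ is nondecreasing and $g(s)/s^p$ is nonincreasing. Hence
\begin{equation}\label{gprop}
(q+1)G(s)\le sg(s)\le(p+1)G(s),\qquad \min\{|s|^{p+1},s^2\}\le sg(s)\le|s|^{p+1}.
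\end{equation}
Since $|g(s)|\le L^{p-q}|s|^q$, the map $u\mapsto g(u)$ is bounded and continuous from $L^{2q}(Q_L)$ to $L^2(Q_L)$. We study the equation
\begin{equation}\label{fp}
u=\theta\,\cS_L\bigl(f-g_L(u),h\bigr)\qquad\text{in }L^{2q}(Q_L),\qquad\theta\in[0,1].
\end{equation}

\subsection{Bounds for arbitrary powers}

\begin{proposition}\label{prop:basic}
Let $u$ solve \eqref{fp}, and put $V(r)=V_0(r)+2\theta\int_{\Gamma_r}G(u)$. Then \eqref{est1}--\eqref{est3} hold at all regular radii, with $C=C(N,p,\alpha)$.
\end{proposition}

\begin{proof}
We use \eqref{linid} with $\Box u=\theta f-\theta g(u)$. Since $u\in H^1(Q_L)$ and $g(u)\in L^2(Q_L)$, we have $G(u)\in W^{1,1}(Q_L)$, and $ug(u)/|x|$ is integrable by Hardy's inequality. As $\dv\omega=2\nu/|x|$, the divergence theorem and periodicity give
\begin{align*}
\int_0^r\bigl(\varrho^\nu g(u),\psi_r\pm\psi_t\bigr)d\varrho&=\int_{Q_r}g(u)\Bigl(u_r+\frac{\nu u}{|x|}\pm u_t\Bigr)\\
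&=\int_{\Gamma_r}G(u)+\nu\int_{Q_r}\frac{ug(u)-2G(u)}{|x|}.
\end{align*}
Hence \eqref{genid} holds for the data $(\theta f,\theta h)$, with
$$
D(r)=\frac{2V_0(r)}r+\frac{2\theta\nu}r\int_{\Gamma_r}\bigl(ug(u)-2G(u)\bigr)\ge\min\{2,\nu(q-1)\}\frac{V(r)}r
$$
by \eqref{gprop}. Now Lemma~\ref{lem:mono} applies.
\end{proof}

In the rest of this section, $u$ solves \eqref{fp} with $\theta=1$. Integrating \eqref{est2} and using \eqref{est1} and \eqref{gprop}, we get
\begin{equation}\label{ball}
\frac1R\int_{Q_R}\bigl(u_t^2+|\nabla u|^2+ug(u)\bigr)+\int_{Q_L}\frac{ug(u)}{|x|}\le C(N,p,\alpha)\,M\qquad\text{for }0<R\le L .
\end{equation}
From now on, constants may depend on $N,p,\alpha,T$ and $M$, but never on $L$, $R$ or $u$. By \eqref{poinc} and \eqref{ball},
\begin{equation}\label{wball}
\int_{Q_R}w^2\le CR\qquad\text{for }0<R\le L .
\end{equation}
For $N=3$ we need one more bound, because $c_3=0$. Put $\eps=\frac1{p+1}$. By \eqref{gprop}, we have $u^2\le\lambda^2+\lambda^{1-p}ug(u)$ for $0<\lambda\le1$. We choose $\lambda=r^{-2\eps}$ on $\Gamma_r$ and $\lambda=R^{-2\eps}$ in $Q_R$, and obtain
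\begin{equation}\label{u2}
\int_{\Gamma_r}u^2\le C\bigl(1+V(r)\bigr)r^{2-4\eps},\qquad\int_{Q_R}u^2\le CR^{3-4\eps}\qquad\text{for }N=3,\ \ r,R\in[1,L].
\end{equation}

\subsection{Bounds in the short-range case}

The next estimate is the key to Theorem~\ref{thm2}.

\begin{proposition}\label{prop:L1}
Assume \eqref{short}. Then there is $\beta=\beta(N,p,\alpha)\in(0,\nu)$ such that
$$
\int_{Q_L}\langle x\rangle^{-\beta}|g(u)|\le C .
$$
\end{proposition}

\begin{proof}
Let $Z=\{|u|\le2|w|\}$. We first show that, for some $\beta_0<\nu$,
\begin{equation}\label{Z}
\int_{Q_R\cap Z}|g(u)|\le CR^{\beta_0}\qquad\text{for }1\le R\le L .
\end{equation}

Let $N\ge4$ and $p_*=\min\{p,2\}$, so that $p_*>\frac{N+1}{N-1}$. On $Z$ we have $|g(u)|\le ug(u)+4|w|^{p_*}$. By \eqref{ball}, \eqref{wball} and H\"older's inequality, \eqref{Z} holds with $\beta_0=N-\nu p_*\in[1,\nu)$.

Let $N=3$, so that $\nu=1$ and $p>2$. By \eqref{est1}, for every $R\in[1,L]$ the set $[R,2R]\cap[1,L]$ contains a regular radius at which $V\le C$. It thus suffices to prove \eqref{Z} for such radii $R$. By Lemma~\ref{lem:app} in the appendix, there is a set $E\subset B_R$ with
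$$
\int_{\T\times E}ug(u)\le CR^{1-\eps/3},\qquad \ov{u^2}\le CR^{-\eps}\quad\text{a.e. in }B_R\setminus E .
$$
Let $0<\tau\le1$. Distinguishing the cases $|u|\le\tau$, $|u|>1/\tau$ and $\tau<|u|\le1/\tau$, we find that on $Z$
$$
|g(u)|\le4\tau^{p-2}w^2+\tau\,ug(u)+\tau^{-1}1_E\,ug(u)+16\,\tau^{-p-4}\,1_{B_R\setminus E}\,w^4 .
$$
By \eqref{poinc}, we have $\ov{w^4}\le T^2\,\ov{u_t^2}\;\ov{u^2}$. Therefore
$$
\int_{Q_R\cap Z}|g(u)|\le CR\bigl(\tau^{p-2}+\tau+\tau^{-1}R^{-\eps/3}+\tau^{-p-4}R^{-\eps}\bigr).
$$
The choice $\tau=R^{-\eps/(p+5)}$ gives \eqref{Z} with some $\beta_0<1$.

Now fix $\beta<\nu$ with $\beta>\max\{0,\beta_0,\nu+\frac12-\alpha\}$, and put $\varphi=\langle x\rangle^{-\beta}$. Then $\int_{Q_L}\varphi|f|\le C$, and summing \eqref{Z} over dyadic shells gives $\int_{Z}\varphi|g(u)|\le C$. Since $\beta<\nu\le N-2$, we have $\Delta\varphi\le0$. Moreover, $\varphi_r\ge-\beta\varphi/r$. As $\ov h=0$, the mean value $z$ satisfies
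\begin{equation}\label{zeq}
\int_{B_L}\nabla z\cdot\nabla\zeta+\frac\nu L\int_{\partial B_L}z\zeta=\int_{Q_L}\bigl(f-g(u)\bigr)\zeta\qquad\text{for all }\zeta\in H^1(B_L).
\end{equation}
We take $\zeta=\varphi z/z_\delta$ with $z_\delta=(z^2+\delta^2)^{1/2}$. Then
$$
\int_{B_L}\nabla z\cdot\nabla\zeta\ge\int_{B_L}\nabla z_\delta\cdot\nabla\varphi\ge\int_{\partial B_L}z_\delta\varphi_r\ge-\frac\beta L\int_{\partial B_L}z_\delta\varphi .
$$
Letting $\delta\to0$ and using $\beta<\nu$, we get $\int_{Q_L}\varphi\sgn(z)g(u)\le\int_{Q_L}\varphi|f|$. Together with \eqref{sign}, this proves the claim.
\end{proof}

We can now show that the boundary condition at $r=L$ is felt at all large radii, uniformly in $L$.

\begin{proposition}\label{prop:rad}
Assume that $h=0$ or that \eqref{short} holds. Then for every $\eta>0$ there is $R_\eta$, independent of $L$ and $u$, such that for $R_\eta\le R\le L/2$
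$$
\frac1R\int_{Q_{2R}\setminus Q_R}\bigl|\nabla u+(u_t-r^{-\nu}h^r)\,\omega\bigr|^2\le\eta+C\int_R^{2R}\frac{V}{r}\,dr ,
$$
where $C$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
Let $r\ge1$ be regular and $X(r)=\|\psi_r+\psi_t-h^r\|^2$. The integral over $\Gamma_r$ of the integrand on the left equals
$$
\bigl\|\psi_r+\psi_t-h^r-\nu\psi/r\bigr\|^2+r^{-2}\|\nabla_\omega\psi\|^2\le2X(r)+CV(r)+Cr^{-4\eps}.
$$
Here we used $c_N>0$ if $N\ge4$, and \eqref{u2} if $N=3$. If $h=0$, then $X=a_+$, and the claim follows from \eqref{est3}.

Now assume \eqref{short}. Given $\delta\in(0,1)$, choose $\phi\in C^\infty(\Sigma)$ with $\ov\phi=0$ and $\|h-\phi\|\le\delta$. Since $\ov\phi=0$, we have $|(\psi,(c_N-\Delta_\omega)\phi^r)|\le C_\phi\|\psi_t\|$. Integrating \eqref{mphi} from $r$ to $L$, and using \eqref{ball} and Proposition~\ref{prop:L1}, we get
\begin{align*}
|m_\phi(r)-(h,\phi)|&\le C_\phi\int_r^L\bigl(\varrho^{-2}\|\psi_t\|+\|\varrho^\nu f\|\bigr)d\varrho+C_\phi\int_{Q_L\setminus Q_r}|x|^{-\nu}|g(u)|\\
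&\le C_\phi\,r^{-\kappa},\qquad\text{where }\kappa=\min\{1,\alpha-\tfrac12,\nu-\beta\}>0 .
\end{align*}
Hence $(\psi_r+\psi_t,h^r)\ge\|h\|^2-\delta(\|h\|+a_+^{1/2})-C_\phi r^{-\kappa}$. By \eqref{est3} and \eqref{est2},
$$
X=a_++\|h\|^2-2(\psi_r+\psi_t,h^r)\le CV+C\delta+C_\phi r^{-\kappa}.
$$
We average over $(R,2R)$, and choose first $\delta$ small and then $R_\eta$ large.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
By Proposition~\ref{prop:non}, it remains to construct a solution when $h=0$ or \eqref{short} holds.

Since $2q<\frac{2(N+1)}{N-1}$, the embedding $H^1(Q_L)\subset L^{2q}(Q_L)$ is compact. Hence $u\mapsto\cS_L(f-g_L(u),h)$ is a continuous and compact map of $L^{2q}(Q_L)$ into itself. By Proposition~\ref{prop:basic}, the solutions of \eqref{fp} with $\theta\in[0,1]$ form a bounded set. Schaefer's theorem \cite[Section 9.2.2]{Ev} states that such a map has a fixed point. We denote one by $u_L$, and the corresponding function $V$ by $V_L$.

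By \eqref{est2} and \eqref{ball}, there is a sequence $L\to\infty$ along which $u_L\to u$ weakly in $H^1_\loc(\T\times\R^N)$ and almost everywhere. Then $g_L(u_L)\to|u|^{p-1}u$ almost everywhere. For every $\Lambda>0$ we have
$$
|g_L(u_L)|\le\Lambda^p+\Lambda^{-1}u_Lg_L(u_L),
$$
so this sequence is locally equi-integrable by \eqref{ball}, and it converges in $L^1_\loc$. Thus $u$ solves \eqref{nlw}. The estimate \eqref{mainest} follows from \eqref{ball} by lower semicontinuity and Fatou's lemma.

To prove \eqref{energyclass}, let $\chi\in C_c^\infty(\R^N)$ be nonnegative. For large $L$, the local energy $E_L(t)=\int\chi\bigl(\frac12(\partial_tu_L)^2+\frac12|\nabla u_L|^2+G_L(u_L)\bigr)dx$ satisfies
$$
E_L'=\int\bigl(\chi f-\nabla\chi\cdot\nabla u_L\bigr)\partial_tu_L\,dx
$$
in the sense of distributions. By \eqref{ball}, $E_L$ is bounded in $W^{1,1}(\T)$ and hence in $L^\infty(\T)$, uniformly in $L$. Lower semicontinuity on arbitrary time intervals gives \eqref{energyclass}.

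Finally, by \eqref{est1} we may assume that the measures $1_{[1,L]}V_L\,dr/r$ converge vaguely to a finite measure $\mu$ on $[1,\infty)$. By Proposition~\ref{prop:rad} and weak lower semicontinuity,
$$
\frac1R\int_{Q_{2R}\setminus Q_R}\bigl|\nabla u+(u_t-r^{-\nu}h^r)\,\omega\bigr|^2\le\eta+C\mu([R,2R])\qquad\text{for }R\ge R_\eta .
$$
Since $\mu$ is finite and $\eta$ is arbitrary, the left-hand side tends to zero as $R\to\infty$. Summing over dyadic shells gives \eqref{rad}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By uniqueness, $\cS_L$ preserves radial symmetry, so we may apply Schaefer's theorem in the subspace of radial functions. It suffices to prove the decay estimate for $u=u_L$, uniformly in $L$. By \eqref{polar}, the function $v=r^\nu w$ satisfies
$$
v_{tt}-v_{rr}=H:=-c_Nr^{-2}v-r^\nu\bigl(g(u)-\ov{g(u)}\bigr).
$$
By \eqref{wball} and Proposition~\ref{prop:L1}, $H$ is bounded in $L^1(\T\times(1,L))$. Moreover, $a_\pm(L)\le C$. Integrating $v_r\pm v_t$ along characteristics from $r=L$ inwards, we get $\|v_t(\cdot,r)\|_{L^1(\T)}\le C$ for a.e. $r\in(1,L)$. Hence $|w|\le C_0r^{-\nu}$ for $1\le r\le L$. By \eqref{est2}, we may enlarge $C_0$ so that also $|z|\le C_0$ at $r=1$.

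The function $y=C_0r^{-\nu}$ is superharmonic for $r>0$ and satisfies $y_r+\nu y/L=0$ at $r=L$. Let $\zeta=(z-y)_+$ for $r\ge1$ and $\zeta=0$ for $r<1$. Where $\zeta>0$, we have $u>0$ and hence $g(u)>0$. Using $\zeta$ in \eqref{zeq} and subtracting the corresponding inequality for $y$, we get
$$
\int_{B_L}|\nabla\zeta|^2+\frac\nu L\int_{\partial B_L}\zeta^2\le0 .
$$
Thus $z\le y$ for $r\ge1$, and $-z\le y$ in the same way. This proves the decay estimate. The limit is nonstationary because $h\ne0$, and it lies in $L^{p+1}(\T\times\R^N)$ because \eqref{short} means that $\nu(p+1)>N$.
\end{proof}

\appendix

\section{A compensated integrability estimate in dimension three}

We use the following special case of \cite[Theorem 2.3]{Se}. If $A$ is a smooth, compactly supported field of symmetric positive semidefinite $3\times3$ matrices on $\R^3$, with row-wise divergence $\Div A$, then
\begin{equation}\label{serre}
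\int_{\R^3}(\det A)^{1/2}\le C\,\|\Div A\|_{L^1(\R^3)}^{3/2}.
\end{equation}
The next lemma says that the potential energy is small, by a power of $R$, on the set where $u$ is not small. Its proof uses only the bounds derived from Proposition~\ref{prop:basic}.

\begin{lemma}\label{lem:app}
Let $N=3$ and $\eps=\frac1{p+1}$. Let $u$ solve \eqref{fp} with $\theta=1$, and let $R\in[1,L]$ be a regular radius with $V(R)\le C_1$. Then there is a measurable set $E\subset B_R$ such that
$$
\int_{\T\times E}ug(u)\le CR^{1-\eps/3},\qquad\ov{u^2}\le CR^{-\eps}\quad\text{a.e. in }B_R\setminus E ,
$$
where $C$ depends only on $p,\alpha,T,M$ and $C_1$.
\end{lemma}

\begin{proof}
We put $\sigma=R^{1-\eps}$ and
$$
\rho=\ov{u^2},\qquad P=\ov{\tfrac12ug(u)-G(u)},\qquad A=\ov{\nabla u\otimes\nabla u}+P\,I .
$$
By \eqref{gprop}, we have $A\ge PI$ and $P\ge(\frac12-\frac1{q+1})\,\ov{ug(u)}\ge0$.

\emph{Step 1: the stress identity.} For smooth periodic functions,
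$$
\Div\Bigl(\ov{\nabla u\otimes\nabla u}+\tfrac12\,\ov{(u_t^2-|\nabla u|^2)}\,I\Bigr)=-\ov{\Box u\,\nabla u},
\qquad\tfrac12\Delta\rho=\ov{|\nabla u|^2-u_t^2-u\Box u}.
$$
Let $X$ be a smooth vector field on $\R^3$. We test the first identity with $X$ and the second with $\dv X$ in $B_R$, and pass to our strong solution by Lemma~\ref{lem:lin}. Inserting $\Box u=f-g(u)$ and $g(u)\nabla u=\nabla G(u)$, we obtain
\begin{equation}\label{stress}
\begin{aligned}
\int_{B_R}A:\nabla X={}&\int_{B_R}\Bigl(\ov{f\nabla u}\cdot X+\tfrac12\,\ov{uf}\,\dv X+\tfrac14\,\rho\,\Delta\dv X\Bigr)\\
&+\int_{\partial B_R}\Bigl(S\omega\cdot X+\tfrac12\,\ov{uu_r}\,\dv X-\tfrac14\,\rho\,\partial_r\dv X\Bigr),
\end{aligned}
\end{equation}
where $S=\ov{\nabla u\otimes\nabla u}+\frac12\,\ov{(u_t^2-|\nabla u|^2-2G(u))}\,I$.

\emph{Step 2: the pressure does not concentrate.} By \eqref{est2}, \eqref{ball} and \eqref{u2}, summed over dyadic shells in the terms containing $f$, we have
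\begin{gather*}
\int_{Q_R}|f||\nabla u|+\int_{\partial B_R}|S|\le C,\qquad
\int_{Q_R}|uf|+\int_{\Gamma_R}|uu_r|\le CR^{1-2\eps}\le C\sigma,\\
\int_{\partial B_R}\rho\le CR^{2-4\eps}\le C\sigma^2,\qquad\int_{B_R}\rho\le CR^{3-4\eps}\le C\sigma^3 .
\end{gather*}
Hence the right-hand side of \eqref{stress} is bounded by $C\sum_{j=0}^3\sigma^j\|\nabla^jX\|_\infty$. Let $\eta_\sigma=\sigma^{-3}\eta(\cdot/\sigma)$ be a standard radial mollifier supported in $B_\sigma$, and put
$$
A_\sigma=\eta_\sigma*(1_{B_R}A),\qquad P_\sigma=\eta_\sigma*(1_{B_R}P).
$$
Taking $X=\eta_\sigma*Y$ with a bounded field $Y$, we find that $\|\Div A_\sigma\|_{L^1}\le C$. Since $A_\sigma\ge P_\sigma I$, inequality \eqref{serre} gives $\int P_\sigma^{3/2}\le C$. By H\"older's inequality, every measurable set $E\subset B_R$ therefore satisfies
\begin{equation}\label{press}
\int_EP\le\int_{E+B_\sigma}P_\sigma\le C\,|E+B_\sigma|^{1/3}.
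\end{equation}

\emph{Step 3: a pointwise bound.} Let $k(x)=|x|\chi(x/\sigma)$, where $\chi\in C_c^\infty(B_1)$ is radial and equals $1$ on $B_{1/2}$. Then
$$
|\nabla k|\le C,\qquad|\Delta k|\le\frac C{|x|},\qquad\nabla^2k\ge-\frac C\sigma I,\qquad\Delta^2k=-8\pi\delta_0+k_1,
$$
where $|k_1|\le C\sigma^{-3}1_{B_\sigma}$. We use \eqref{stress} with $X=\nabla(k*\varphi)$ for nonnegative $\varphi\in C_c^\infty(B_{R-\sigma})$. The boundary terms vanish. Since $A\ge0$, we get for a.e. $y\in B_{R-\sigma}$
$$
\rho(y)\le C\int_{B_\sigma(y)}\Bigl(\frac{\tr A}\sigma+\frac\rho{\sigma^3}+\ov{|f||\nabla u|}+\frac{\ov{|uf|}}{|x-y|}\Bigr)dx .
$$
By Hardy's inequality in a ball,
$$
\int_{B_\sigma(y)}\frac{u^2}{|x-y|^2}\,dx\le C\int_{B_\sigma(y)}\bigl(|\nabla u|^2+\sigma^{-2}u^2\bigr)dx .
$$
If $|y|>2\sigma$, then $|x|\ge\sigma$ on $B_\sigma(y)$. Young's inequality thus yields, for a.e. $y$ with $2\sigma<|y|<R-\sigma$,
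\begin{equation}\label{point}
\rho(y)\le\frac C\sigma\int_{B_\sigma(y)}e,\qquad e:=1_{B_R}\bigl(\tr A+\sigma^{-2}\rho+|x|^2\,\ov{f^2}\bigr).
\end{equation}
By \eqref{ball}, \eqref{u2} and $\alpha>\frac12$, we have $\int e\le CR$.

\emph{Step 4: the exceptional set.} Let $E$ be the set of all $y\in B_R$ such that
$$
|y|\le2\sigma,\qquad\text{or}\quad|y|\ge R-\sigma,\qquad\text{or}\quad\int_{B_\sigma(y)}e>\sigma R^{-\eps}.
$$
By \eqref{point}, $\rho\le CR^{-\eps}$ a.e. in $B_R\setminus E$. Every $y\in E+B_\sigma$ satisfies $|y|\le3\sigma$, or $\bigl||y|-R\bigr|\le2\sigma$, or $\int_{B_{2\sigma}(y)}e>\sigma R^{-\eps}$. By the theorem of Fubini and Chebyshev's inequality,
$$
|E+B_\sigma|\le C\Bigl(\sigma^3+\sigma R^2+\frac{\sigma^3R}{\sigma R^{-\eps}}\Bigr)\le CR^{3-\eps}.
$$
Now \eqref{press} gives $\int_EP\le CR^{1-\eps/3}$, which completes the proof.
\end{proof}

\end{document}
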